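\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Rc}{\check{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The Vertex-Face Correspondence\\[1mm] and the Ground State of the\\[2mm] Supersymmetric Eight-Vertex Model}

\vspace{12mm}
{\bf Abstract}
\end{center}

\noindent
We prove Zinn-Justin's conjecture on the eigenvector of the inhomogeneous supersymmetric eight-vertex model of odd length $2m+1$. The eigenvector is a special case of a theta function solution of the exchange relation, which we construct for Belavin's $R$-matrix of any rank and any crossing parameter. Its pairing with a certain product of dual vertex-face intertwining vectors factorises completely. This shows that the solution is unique and that its homogeneous limit never vanishes. We deduce a factorised eigenvalue of the $\Z_n$ Belavin model. We also prove the conjecture of Razumov and Stroganov that the ground state of the supersymmetric XYZ chain, written with coprime polynomial components, has degree $m(m+1)/2$.

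\section{Introduction}

The eight-vertex model whose weights satisfy $(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab)$ is called supersymmetric. Baxter \cite{Bax89} noticed that its functional equations have a very simple solution already on a finite lattice. Stroganov \cite{Str} conjectured that $(a+b)^L$ is an eigenvalue of the transfer matrix for odd length $L=2m+1$, and Hagendorf and Li\'enardy \cite{HL} proved this by lattice supersymmetry.

The eigenvector is the ground state of an XYZ chain depending on one parameter $\zeta$. Razumov and Stroganov \cite{RS} and Mangazeev and Bazhanov \cite{MB} computed it for small $L$, with coprime polynomials in $\zeta$ as components. They made a series of conjectures relating it to alternating sign matrices and to the Painlev\'e VI equation. Among those of \cite{RS} are that the degree of the vector is $m(m+1)/2$ (Conjecture 4.2), and that the inhomogeneous model has the eigenvalue $\prod_j(a+b)(x_j-u)$ (Conjecture 3.3).

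Zinn-Justin \cite{ZJ} proposed to study these questions through the inhomogeneous eigenvector. He conjectured that its components are theta functions of degree $L-1$ in each inhomogeneity, without common factor, and derived from this a formula for the norm. Brasseur and Hagendorf \cite{BH} obtained further sum rules and several components under the same hypothesis. The trigonometric limit of the conjecture follows from the polynomial solution of the level one $q$KZ equation \cite{RSZ}; see \cite{DZ} for higher rank. The closest elliptic result is due to Finch, Weston and Zinn-Justin \cite{FWZ}, who found theta function solutions of the $q$KZB equation of the SOS model, and hence eigenvectors of the three-colour model. Separation of variables \cite{NT} may offer a route to the eigenvalue alone, but it does not control the degree of the eigenvector. To our knowledge Zinn-Justin's conjecture has remained open.

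Our approach comes from Konno's work \cite{Konno} on the elliptic $6j$-symbols. There the spin space is realised as a space of theta functions, the intertwining vectors give the change from the standard basis to a basis of factorised functions, and expansion coefficients are computed by pairing with the dual intertwining vectors. We apply this to a solution of the exchange relation on $L$ sites. Most of its coefficients vanish, one is a product of theta functions, and that one determines the solution.

In this way we prove Zinn-Justin's conjecture, and with it Conjecture 3.3 of \cite{RS}, for every $L$ and every elliptic modulus (Theorem \ref{thm:ZJ}). The hypothesis made in \cite{ZJ,BH} can therefore be dropped. The eigenvalue and the eigenvector are obtained for the $\Z_n$ Belavin model with any $n$ (Theorem \ref{thm:eigen}). The product formula also shows that the homogeneous limit is non-zero for every modulus, which is not part of the conjecture. This gives access to the coprime normalisation and proves Conjecture 4.2 of \cite{RS} (Theorem \ref{thm:degree}). We do not treat the positivity of the coefficients or the identification with the Painlev\'e polynomials of \cite{MB}.

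Section 2 recalls the $R$-matrix and the vertex-face correspondence. In Section 3 we construct the solution of the exchange relation and compute its pairing with the dual intertwining vectors. Section 4 contains the applications to the transfer matrix and to the XYZ chain. A modular property and two limits needed there are proved in the Appendix.

\subsection{Notations}

Let ${\rm Im}\,\tau>0$, $\Lambda=\Z+\tau\Z$ and $\e(u)=\exp(2\pi iu)$. We write $\vt_k(u|\tau)$, $k=1,\dots,4$, for the Jacobi theta functions of argument $\pi u$ and nome $e^{\pi i\tau}$, and set $[u]=\vt_1(u|\tau)$. Thus
\[
[-u]=[u+1]=-[u],\qquad [u+\tau]=-\e(-\tau/2-u)[u].
\]
An entire function with $f(u+1)=\alpha f(u)$ and $f(u+\tau)=\beta\,\e(-ku)f(u)$ is a theta function of order $k$. For $k>0$ and fixed $\alpha,\beta\neq0$, these functions form a space of dimension $k$, and each non-zero one has $k$ zeros modulo $\Lambda$, with a prescribed sum. For $k=0$ and fixed $\alpha$, the space is zero for all but countably many $\beta$.

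For $x\in\C^L$ we put $\bar x=\sum_jx_j$ and $x_I=\sum_{j\in I}x_j$. The point $x+c$ has all its coordinates shifted by $c$, the point $x+c\varepsilon_j$ only the $j$-th one, and $s_ix$ has $x_i$ and $x_{i+1}$ interchanged. A subscript on an operator names the tensor factor on which it acts. We denote by $P$ the flip of two factors, and by $\Pi$ the operator which moves the first factor of a tensor product to the last place.

\section{The $R$-matrix and the Vertex-Face Correspondence}

The material of this section is known \cite{Bax73,Bel,JMO,SU,FP,Shi}. We arrange it in the form in which it will be used.

\subsection{The Baxter--Belavin $R$-matrix}

Fix $n\geq2$. Let $V$ be the $n$-dimensional space of entire functions with
\[
f(z+1)=(-1)^nf(z),\qquad f(z+\tau)=(-1)^n\e(-n\tau/2-nz)f(z).
\]
The operators
\[
(gf)(z)=-f(z+\tfrac1n),\qquad (hf)(z)=-\e(z+\tfrac{\tau}{2n})f(z+\tfrac\tau n)
\]
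satisfy $g^n=h^n=1$ and $gh=\e(1/n)hg$. So $V$ has a standard basis $v_k$, $k\in\Z/n\Z$, with $gv_k=\e(k/n)v_k$ and $hv_k=v_{k+1}$. Define $\psi^*(x;z)\in V^*$ by $\psi^*(x;z)f=f(z-x/n)$. Then
\begin{equation}\label{psiper}
\psi^*(x+1;z)\,g=-\psi^*(x;z),\qquad
\psi^*(x+\tau;z)\,h=-\e\big(z-\tfrac xn-\tfrac{\tau}{2n}\big)\psi^*(x;z).
\end{equation}

Let $\eta\in\C$ and put
\[
\alpha(u,z)=\frac{[u][z+\eta]}{[z]},\qquad \beta(u,z)=\frac{[\eta][z-u]}{[z]}.
\]
We define $\Rc(u)\in{\rm End}(V\otimes V)$ by requiring, for all $z_1,z_2$,
\begin{align}
\big(\psi^*(x+u;z_1)\otimes\psi^*(x+\eta;z_2)\big)\Rc(u)
&=\beta(u,z_1-z_2)\,\psi^*(x;z_1)\otimes\psi^*(x+u+\eta;z_2)\nonumber\\
&\quad+\alpha(u,z_1-z_2)\,\psi^*(x;z_2)\otimes\psi^*(x+u+\eta;z_1).\label{VF}
\end{align}
This makes sense, because the poles at $z_1=z_2$ cancel and all three terms have the same quasi-periodicity in $z_1$ and $z_2$. The matrix $\Rc(u)$ is entire in $(u,\eta)$ and independent of $x$.

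Shibukawa and Ueno \cite{SU} proved that the operator $F(z_1,z_2)\mapsto\beta F(z_1,z_2)+\alpha F(z_2,z_1)$ satisfies the Yang--Baxter equation in braid form. The three-term identity for $[u]$ gives its unitarity. Writing $\Rc_i$ for the action on the factors $i,i+1$, we therefore have
\begin{gather}
\Rc_1(u)\Rc_2(u+v)\Rc_1(v)=\Rc_2(v)\Rc_1(u+v)\Rc_2(u),\qquad \Rc(u)\Rc(-u)=[\eta+u][\eta-u],\label{YBE}\\
\Rc(0)=[\eta],\qquad \Rc(u)\big|_{\eta=0}=[u]P.\label{init}
\end{gather}
Shifting $x$ by $1$ and $\tau$ in \eqref{VF} and using \eqref{psiper}, we see that $\Rc(u)$ commutes with $g\otimes g$ and $h\otimes h$. Shifting $u$ gives
\begin{equation}\label{Rper}
\Rc(u+1)=-g_1\Rc(u)g_2^{-1},\qquad
\Rc(u+\tau)=-\e\big(-\tfrac\tau2-u-\tfrac\eta n\big)\,h_1\Rc(u)h_2^{-1}.
\end{equation}

The matrix $R(u)=P\Rc(u)$ is Belavin's $R$-matrix \cite{Bel,FP}. For $\eta\notin\Lambda$ it is determined by \eqref{Rper} and $R(0)=[\eta]P$. Indeed, if $R(u)=\sum M_{kl}(u)\otimes g^kh^l$, the entries of $M_{kl}$ are theta functions of order one with zero in $-\eta/n+\frac1n\Lambda$, and so are fixed by their values at $0$.

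For $n=2$ we have $g=\sigma^z$ and $h=\sigma^x$ in the basis $v_0=\,\uparrow$, $v_1=\,\downarrow$. The characterisation just given identifies $R(u)$ with Baxter's matrix
\begin{equation}\label{Baxter}
R(u)=\begin{pmatrix}a&&&d\\&b&c&\\&c&b&\\d&&&a\end{pmatrix},\qquad
\begin{aligned}
a(u)&=\rho\,\vt_4(\eta)\vt_4(u)\vt_1(u+\eta),\\
b(u)&=\rho\,\vt_4(\eta)\vt_1(u)\vt_4(u+\eta),\\
c(u)&=\rho\,\vt_1(\eta)\vt_4(u)\vt_4(u+\eta),\\
d(u)&=\rho\,\vt_1(\eta)\vt_1(u)\vt_1(u+\eta).
\end{aligned}
\end{equation}
Here the modulus of the theta functions is $2\tau$, and $\rho$ is fixed by $a(0)=[\eta]$.

\subsection{The vertex-face correspondence}

Call $\la\in\C^n$ generic if $\la_a-\la_b\notin\Lambda+\Z\eta$ for $a\neq b$. A path is a word $\mathbf a=(a_1,\dots,a_L)$ in the letters $1,\dots,n$. We attach to it the point $z=z(\mathbf a)$ with
\[
z_j=\la_{a_j}+\eta\,\#\{i<j:\ a_i=a_j\}.
\]
The forms $\psi^*(x_j+j\eta;z_j)$ are the dual intertwining vectors along the path. For them \eqref{VF} is the vertex-face correspondence of \cite{Bax73,JMO}, with face weights $\alpha$ and $\beta$. Put
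\[
x_0=\la_1+\dots+\la_n-\eta .
\]

\begin{lem}\label{lem:basis}
Let $\la$ be generic and fix $a_1,\dots,a_{j-1}$. If $x_j-x_0\notin\Lambda$, the $n$ forms $\psi^*(x_j+j\eta;z_j)$ with $a_j=1,\dots,n$ are a basis of $V^*$. If $x_j=x_0$, they satisfy a linear relation all of whose coefficients are non-zero.
\end{lem}

\begin{proof}
The forms are evaluations at $n$ points which are distinct modulo $\Lambda$ and have sum $x_0-x_j$. The elements of $V$ vanishing at $n-1$ of these points form a line, so any $n-1$ of the forms are independent. The $n$ zeros of a non-zero element of $V$ have their sum in $\Lambda$. Both claims follow.
\end{proof}

The dual bases consist of products of $n$ theta functions, and these are the intertwining vectors. For $n=2$, $V$ is the space of even theta functions of order two, and they are the natural basis vectors $[\gamma+z][\gamma-z]$ of \cite{Konno}.

\section{The Theta Function Solution of the Exchange Relation}

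Let $N\geq2$ and put
\[
L=nN-1,\qquad \kappa=(n+1)\eta,\qquad \delta=\kappa/L,\qquad \epsilon=(-1)^{L-1}.
\]
By a \emph{solution} we mean an entire function $\Psi:\C^L\to V^{\otimes L}$ such that, for all $j$ and all $i<L$,
\begin{gather}
\Psi(x+\varepsilon_j)=g_j\Psi(x),\qquad
\Psi(x+\tau\varepsilon_j)=\e\Big(-\frac Ln\big(x_j+\frac\tau2\big)+\frac{j\kappa}{n}\Big)h_j\Psi(x),\label{per}\\
\Rc_i(x_{i+1}-x_i)\Psi(x)=[\eta+x_i-x_{i+1}]\,\Psi(s_ix).\label{exch}
\end{gather}

\subsection{Existence and cyclic symmetry}

Let $H$ be the space of entire functions $f:\C\to V$ with $f(y+1)=gf(y)$ and $f(y+\tau)=\e(-\frac Ln(y+\frac\tau2))hf(y)$. Fourier expansion, together with $L\equiv-1\pmod n$, shows that $H$ has the basis
\[
f_a(y)=\sum_{k\in a+L\Z}\e\Big(\frac{k^2\tau}{2nL}+\frac{ky}{n}\Big)v_k,\qquad a\in\Z/L\Z .
\]
The operators
\[
(Af)(y)=f(y+\tfrac nL),\qquad (Bf)(y)=\e(y+\tfrac{n\tau}{2L})f(y+\tfrac{n\tau}{L})
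\]
act by $Af_a=\e(a/L)f_a$ and $Bf_a=f_{a+n}$. Hence $A^L=B^L=1$, $\det A=\det B=\epsilon$, and only scalars commute with both.

The substitution $\Psi(x)=\Phi(x_1-\delta,x_2-2\delta,\dots,x_L-L\delta)$ identifies the functions satisfying \eqref{per} with the tensors $\Phi\in H^{\otimes L}$. Note that the dimension of $H$ equals the number of sites. The solution will be a deformation of the generator of $\bigwedge^LH$.

\begin{thm}\label{thm:exist}
For every $\eta\in\C$ there is a solution $\Psi\neq0$ which also satisfies
\begin{gather}
\Psi(x+\tfrac nL)=\epsilon\Psi(x),\qquad
\Psi(x+\tfrac{n\tau}L)=\epsilon\,\e\big(-\bar x+\tfrac{\kappa(L+1)}2-\tfrac{n\tau}2\big)\Psi(x),\label{heis}\\
\Pi\,\Psi(x)=\epsilon\,\Psi(x_2-\delta,\dots,x_L-\delta,x_1+\kappa-\delta).\label{cyc}
\end{gather}
\end{thm}

\begin{proof}
\emph{Step 1: an entire family of solutions.} On meromorphic functions $\C^L\to V^{\otimes L}$ define
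\[
(S_i^\pm F)(x)=\frac{\Rc_i(x_i-x_{i+1})F(s_ix)}{[\eta\pm(x_i-x_{i+1})]} .
\]
By \eqref{YBE}, each sign gives an action $w\mapsto S^\pm_w$ of the symmetric group. Equation \eqref{exch} says that $S_i^-\Psi=\Psi$. By \eqref{Rper}, the $S_i^-$ preserve the conditions \eqref{per}; this is where the value of $\kappa$ enters. Put
\[
\Delta(x)=\prod_{i<j}\frac{[\eta+x_i-x_j]}{[x_i-x_j]},\qquad
F(x)=\bigotimes_{j=1}^Lf_j\Big(x_j-j\delta+(2j-L-1)\frac{n\eta}{L}\Big).
\]
Then $\Delta F$ satisfies \eqref{per}, and $S_i^-\circ\Delta=-\Delta\circ S_i^+$. Hence
\[
\Psi_\eta=\sum_wS^-_w(\Delta F)=\Delta\sum_w{\rm sgn}(w)\,S_w^+F
\]
satisfies \eqref{per} and \eqref{exch}.

We check that it has no poles. Using a reduced word for $w$, the denominator of $S_w^+F$ is a product of distinct factors $[\eta+x_i-x_j]$ with $i<j$. So $D=\Psi_\eta\prod_{i<j}[x_i-x_j]$ is entire in $(x,\eta)$, and $S_i^-D=-D$. Let $\eta\notin\Lambda$. Since $\Rc(0)=[\eta]$, the function $D$ vanishes on $x_i=x_{i+1}$. The relations $S_k^-D=-D$ carry this to all hyperplanes $x_i=x_j$, and quasi-periodicity carries it to their translates by $\Lambda$. Therefore $\Psi_\eta$ is entire in $(x,\eta)$.

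Let $\Phi_\eta\in H^{\otimes L}$ be the corresponding tensor. By \eqref{init},
\[
\Phi_0=\sum_w{\rm sgn}(w)\,f_{w(1)}\otimes\dots\otimes f_{w(L)}\neq0 .
\]

\emph{Step 2: the symmetries.} Let $\cW_2\subset H\otimes H$ be defined by
\[
\Rc(y_2-y_1+\delta)\,\phi(y_1,y_2)=[\eta+y_1-y_2-\delta]\,\phi(y_2+\delta,y_1-\delta),
\]
and let $\cW_k=\bigcap_iH^{\otimes(i-1)}\otimes\cW_2\otimes H^{\otimes(k-i-1)}$. The solutions correspond to $\cW_L$. At $\eta=0$ we have $\cW_k=\bigwedge^kH$. By semicontinuity, $\cW_L=\C\Phi_\eta$ and $\dim\cW_{L-1}\leq L$ for $\eta$ near $0$. We work with such $\eta$.

Let $U$ be $A$ or $B$. Then $U\otimes U$ preserves $\cW_2$, so $\Phi_\eta$ is an eigenvector of $U^{\otimes L}$. The eigenvalue is an $L$-th root of unity and is continuous in $\eta$, so it equals $\det U=\epsilon$. This is \eqref{heis}.

Write $\Phi_\eta=\sum_af_a\otimes w_a$. The $L$ tensors $w_a$ lie in $\cW_{L-1}$. They are independent at $\eta=0$, hence near it, so they are a basis of $\cW_{L-1}$. Since also $\Phi_\eta\in\cW_{L-1}\otimes H$, there is a unique $\nu\in{\rm End}\,H$ with
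\[
\Phi_\eta=\sum_aw_a\otimes\nu f_a=\Pi(\nu\otimes1)\Phi_\eta .
\]
Applying $U^{\otimes L}$ shows that $U\nu U^{-1}$ has the same property. So $\nu$ commutes with $A$ and $B$, and is a scalar. Thus $\Phi_\eta$ is an eigenvector of $\Pi$. The eigenvalue is again an $L$-th root of unity, and equals its value $\epsilon$ at $\eta=0$. This is \eqref{cyc}.

\emph{Step 3.} The identities $A^{\otimes L}\Phi_\eta=B^{\otimes L}\Phi_\eta=\Pi\Phi_\eta=\epsilon\Phi_\eta$ extend to all $\eta$ by analyticity. At a given $\eta_0$ we take the limit of $(\eta-\eta_0)^{-k}\Phi_\eta$, where $k\geq0$ is the order of vanishing.
\end{proof}

\noindent
{\it Remark 1.} Deforming an exterior power away from $\eta=0$ is a standard device for the elliptic algebras of Feigin and Odesskii \cite{Od,CKS}. The construction of $\nu$ is the usual proof that a superpotential is cyclic up to a twist \cite{BSW}.

\medskip\noindent
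{\it Remark 2.} By \eqref{heis}, $\Psi$ is a combination of $n$ theta functions of $\bar x$ whose coefficients depend only on the differences $x_i-x_j$. These coefficients satisfy \eqref{exch}, and \eqref{cyc} without the shifts by $\delta$. This pair of equations is the $q$KZ system of level one.

\subsection{Pairing with the dual intertwining vectors}

From now on $2\eta\notin\Lambda$. For any solution $\Psi$ we set
\[
G(x;z)=\big(\psi^*(x_1+\eta;z_1)\otimes\psi^*(x_2+2\eta;z_2)\otimes\dots\otimes\psi^*(x_L+L\eta;z_L)\big)\Psi(x).
\]
From \eqref{psiper} and \eqref{per} we get
\begin{equation}\label{Gper}
G(x+\varepsilon_j;z)=-G(x;z),\qquad G(x+\tau\varepsilon_j;z)=-\e\big(-N(x_j+\tfrac\tau2)+z_j+j\eta\big)G(x;z).
\end{equation}
From \eqref{VF} and \eqref{exch} we get, with $u=x_{i+1}-x_i$,
\begin{equation}\label{Gexch}
[\eta-u]\,G(s_ix;z)=\beta(u,z_i-z_{i+1})\,G(x;z)+\alpha(u,z_i-z_{i+1})\,G(x;s_iz).
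\end{equation}
For an interval $I$ of sites, let $\Delta_I=\prod[\eta+x_i-x_j]$, the product being over $i<j$ in $I$. Let $\theta(u)$ be $\vt_1(u|\tau)$ for odd $N$ and $\vt_3(u|\tau)$ for even $N$.

\begin{lem}\label{lem:block}
Let $I=\{l-k+1,\dots,l\}$, and suppose that the $z_j$ with $j\in I$ are $\mu,\mu+\eta,\dots,\mu+(k-1)\eta$.

{\rm(i)} $Q=G/\Delta_I$ is entire in $x$ and symmetric in the $x_j$, $j\in I$. For $j\in I$, the shifts of $x_j$ by $1$ and by $\tau$ multiply $Q$ by
\begin{equation}\label{Qper}
(-1)^k\qquad\text{and}\qquad(-1)^k\,\e\big(-(N-k+1)\tfrac\tau2-(N-k)x_j-x_I+\mu+l\eta\big).
\end{equation}

{\rm(ii)} If $k=N$, then $Q/\theta(x_I-\mu-l\eta)$ does not depend on the $x_j$, $j\in I$.
\end{lem}

\begin{proof}
We have $\alpha(u,-\eta)=0$ and $\beta(u,-\eta)=[\eta+u]$. So for $i,i+1\in I$, equation \eqref{Gexch} reads $[\eta-u]G(s_ix;z)=[\eta+u]G(x;z)$. This is the symmetry of $Q$. Poles of $Q$ can only lie on $x_j-x_i\in\eta+\Lambda$ with $i<j$. By symmetry, such a pole would give one on $x_i-x_j\in\eta+\Lambda$, which is impossible since $2\eta\notin\Lambda$. Formula \eqref{Qper} follows from \eqref{Gper}. For $k=N$ it says that $Q$ has order one in each $x_j$, with the multipliers of $\theta(x_I-\mu-l\eta)$.
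\end{proof}

\begin{lem}\label{lem:wheel}
If $\mu,\mu+\eta,\dots,\mu+N\eta$ is a subsequence of $z$ for some $\mu$, then $G(x;z)=0$ for all $x$.
\end{lem}

\begin{proof}
Suppose first that the subsequence occupies an interval $I$. By \eqref{Qper} with $k=N+1$, $Q$ has order zero in $x_j$, with a multiplier that varies with the other variables of $I$. So $Q=0$. In general, we may assume by continuity that the remaining entries of $z$ are generic. If $z_i-z_{i+1}$ is generic, then $\alpha\not\equiv0$ in \eqref{Gexch}, so $G(\,\cdot\,;z)=0$ implies $G(\,\cdot\,;s_iz)=0$. Hence the generic entries can be moved to any positions.
\end{proof}

Divide the sites into consecutive intervals $I_1,\dots,I_n$ of lengths $N,\dots,N,N-1$. Let $\mathbf a^0$ be the path which has the letter $a$ on $I_a$.

\begin{thm}\label{thm:product}
Let $2\eta\notin\Lambda$. The space of solutions has dimension one. For a non-zero solution,
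\begin{align}
G(x;z(\mathbf a^0))&=C\prod_{a=1}^n\Delta_{I_a}\ \prod_{a=1}^{n-1}\theta(x_{I_a}-\la_a-aN\eta)\ \cdot\
\theta(x_{I_n}+x_0-\la_n-L\eta)\prod_{j\in I_n}[x_j-x_0]\nonumber\\
&\qquad\times\prod_{a<b<n}\ \prod_{k=1}^N[\la_a-\la_b+k\eta]\ \prod_{a<n}\ \prod_{k=2}^N[\la_a-\la_n+k\eta],\label{product}
\end{align}
where $C\neq0$ is independent of $x$ and $\la$.
\end{thm}

\begin{proof}
Fix a generic $\la$ and write $G_{\mathbf a}(x)=G(x;z(\mathbf a))$. By Lemma \ref{lem:wheel}, $G_{\mathbf a}=0$ if some letter occurs more than $N$ times. In each of the remaining paths one letter occurs $N-1$ times and all others $N$ times. We call that letter the type of the path. By Lemma \ref{lem:basis}, for any word $\mathbf a'$ of length $L-1$,
\begin{equation}\label{linrel}
\sum_{b=1}^nk_b\,G_{(\mathbf a',b)}(x)=0\quad\text{on } x_L=x_0,\qquad\text{with all }k_b\neq0 .
\end{equation}

\emph{Dependence on $x$.} Let $\mathbf a'$ be $\mathbf a^0$ without its last letter. Only the term $b=n$ survives in \eqref{linrel}, so $G_{\mathbf a^0}$ vanishes on $x_L=x_0$. By Lemma \ref{lem:block}(i), $G_{\mathbf a^0}/\Delta_{I_n}$ is then divisible by $\prod_{j\in I_n}[x_j-x_0]$. By \eqref{Qper}, the quotient has order one in each $x_j$, $j\in I_n$, with the multipliers of $\theta(x_{I_n}+x_0-\la_n-L\eta)$. The other intervals are covered by Lemma \ref{lem:block}(ii). So $G_{\mathbf a^0}$ equals the first line of \eqref{product}, with $C$ replaced by a number $C(\la)$ which depends linearly on $\Psi$.

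\emph{Uniqueness.} Suppose $C(\la)=0$. The paths of one type are rearrangements of each other. If $a_i\neq a_{i+1}$, then $s_iz(\mathbf a)=z(s_i\mathbf a)$ and $\alpha\not\equiv0$ in \eqref{Gexch}. Hence, if one $G_{\mathbf a}$ vanishes identically, so do all those of the same type. In particular those of type $n$ vanish.

Let $b<n$, and let $\mathbf a=(\mathbf a',n)$ be a path of type $b$ whose last $N$ letters equal $n$. The only other path which can contribute to \eqref{linrel} is $(\mathbf a',b)$, and it has type $n$. So $G_{\mathbf a}$ vanishes on $x_L=x_0$. Let $I$ consist of the last $N$ sites. By Lemma \ref{lem:block}(ii), $G_{\mathbf a}$ is $\Delta_I\,\theta(x_I-\la_n-L\eta)$ times a function of the other variables. The first factor does not vanish identically on $x_L=x_0$, so $G_{\mathbf a}=0$.

Thus all $G_{\mathbf a}$ vanish. By Lemma \ref{lem:basis}, the products of dual intertwining vectors along the paths are a basis of $(V^{\otimes L})^*$ for generic $x$, and hence $\Psi=0$. So $\Psi\mapsto C(\la)$ is injective. Together with Theorem \ref{thm:exist}, this shows that the dimension is one.

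\emph{Dependence on $\la$.} For every $\la$, the product in the first line of \eqref{product} is non-zero for some $x$. So $C(\la)$ extends to an entire function. By Lemma \ref{lem:wheel}, it vanishes when $\la_a+N\eta$ is one of the $z_j$ with $j\in I_b$, $b>a$. Modulo $\Lambda$ these are the zeros of the second line of \eqref{product}. If $\eta\notin\mathbb Q\Lambda$, those zeros are simple, so $C(\la)$ is divisible by the second line.

Under $\la_a\to\la_a+1$ and $\la_a\to\la_a+\tau$, the left side of \eqref{product} is multiplied by
\[
\prod_{j\in I_a}(-1)^n\qquad\text{and}\qquad\prod_{j\in I_a}(-1)^n\,\e\big(-\tfrac{n\tau}2-nz_j+x_j+j\eta\big).
\]
Collecting the multipliers of the factors on the right side gives the same result. The quotient is therefore entire and elliptic in each $\la_a$, hence constant. For the remaining $\eta$, formula \eqref{product} follows by taking the limit in Step 3 above. Finally, $C\neq0$ by the injectivity of $\Psi\mapsto C(\la)$.
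\end{proof}

\begin{cor}\label{cor:nonzero}
A non-zero solution does not vanish at $x$ unless $x_j-x_i\in\eta+\Lambda$ for some $i<j$ in the same interval $I_a$. In particular $\Psi(0,\dots,0)\neq0$. The zero set of $\Psi$ contains no hypersurface.
\end{cor}

\begin{proof}
If no $\Delta_{I_a}$ vanishes at $x$, we can choose $\la$ so that \eqref{product} is non-zero. This proves the first claim. An irreducible hypersurface of zeros must then be a hyperplane on which some $x_j-x_i$, $i<j$, is constant. At a generic point of it, \eqref{exch} allows us to move $x_i$ to the first place and $x_j$ to the last, and the new point is again a zero. The sites $1$ and $L$ lie in different intervals, so this contradicts the first claim.
\end{proof}

\section{The Supersymmetric Point}

\subsection{The factorised eigenvalue}

Define
\[
T(u|x)={\rm tr}_0\,R_{0L}(x_L-u)\cdots R_{01}(x_1-u),\qquad t(u|x)=\prod_{j=1}^L[\eta+u-x_j].
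\]
From $R(0)=[\eta]P$ we obtain
\begin{equation}\label{scatter}
T(x_j|x)=[\eta]\,R_{j,j-1}(x_{j-1}-x_j)\cdots R_{j1}(x_1-x_j)\,R_{jL}(x_L-x_j)\cdots R_{j,j+1}(x_{j+1}-x_j).
\end{equation}
Let $\cK_L(x)$ be the space of vectors $v$ with $T(u|x)v=t(u|x)v$ for all $u$.

\begin{thm}\label{thm:eigen}
Let $\eta=n/(n+1)$ and $L=nN-1$. The solution $\Psi$ satisfies
\[
T(u|x)\Psi(x)=t(u|x)\Psi(x).
\]
For every $x\in\C^L$, the dimension of $\cK_L(x)$ is a positive multiple of $n$.
\end{thm}

\begin{proof}
Now $\kappa=n$ and $\delta=n/L$. By \eqref{heis} and $g^n=1$, equation \eqref{cyc} becomes $\Pi\Psi(x)=\Psi(x_2,\dots,x_L,x_1)$. By \eqref{scatter},
\[
T(x_1|x)=[\eta]\,\Pi^{-1}\Rc_{L-1}(x_L-x_1)\cdots\Rc_1(x_2-x_1).
\]
Using \eqref{exch} $L-1$ times, we find that
\[
D(u|x)=\big(T(u|x)-t(u|x)\big)\Psi(x)
\]
vanishes at $u=x_1$. The Yang--Baxter equation gives $\Rc_i(x_{i+1}-x_i)T(u|x)=T(u|s_ix)\Rc_i(x_{i+1}-x_i)$. So $D$ satisfies \eqref{exch}, and hence vanishes at every $u=x_j$.

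By \eqref{Rper} and the invariance of $R$ under $g\otimes g$ and $h\otimes h$, the shifts of $u$ by $1$ and $\tau$ multiply $T$ by $(-1)^L$ and by $(-1)^L\prod_j\e(-\frac\tau2+x_j-u+\frac\eta n)$. They multiply $t$ by the same factors, because $\eta+\eta/n=1$. Therefore
\[
\Xi=D(u|x)\Big/\prod_j[u-x_j]
\]
is entire, and its multipliers in $u$ are $1$ and $\e(L\eta/n)$. These have modulus one, so $\Xi$ is bounded in $u$ and depends only on $x$.

The function $\Xi$ satisfies \eqref{exch}. It satisfies \eqref{per} with an extra factor $\e(-\eta/n)$ in the second equation. So $\Xi(x-\eta/L)$ is a solution, and by Theorem \ref{thm:product}
\[
\Xi(x)=k\,\Psi(x+\eta/L)
\]
for a constant $k$. Shift $u$ and all $x_j$ by $n\tau/L$. This does not change $T$, $t$ or $[u-x_j]$, so $\Xi(x)$ acquires the factor in \eqref{heis}. The right side acquires that factor times $\e(-\eta)\neq1$. Hence $k=0$ and $D=0$.

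So $\cK_L(x)\neq0$ for generic $x$, and by semicontinuity for all $x$. The operators $g^{\otimes L}$ and $h^{\otimes L}$ preserve $\cK_L(x)$, and their commutator is a primitive $n$-th root of unity. Taking determinants shows that $n$ divides the dimension.
\end{proof}

\subsection{Zinn-Justin's conjecture}

In the rest of the paper $n=2$, $\eta=2/3$ and $L=2m+1$. The weights \eqref{Baxter} then satisfy $a(u)+b(u)=[\eta-u]$, so $t(u|x)=\prod_j(a+b)(x_j-u)$. The following theorem is Conjecture 1 of \cite{ZJ}, in the form of Conjecture 2.1 of \cite{BH}. The spectral parameters in those papers are $\pi$ times ours.

\begin{thm}\label{thm:ZJ}
For every $\tau$ and generic $x$, the space $\cK_L(x)$ has dimension two. Its subspace on which $\prod_j\sigma^x_j=(-1)^m$ is spanned by a vector $\Omega_L(x)$ whose components are entire functions without common factor, and
\begin{align*}
\Omega_L(x+\varepsilon_j)&=\prod_{i\neq j}\sigma_i^z\ \Omega_L(x),\\
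\Omega_L(x+2\tau\varepsilon_j)&=\e\Big(-2m\tau-\sum_i(x_j-x_i)\Big)\Omega_L(x).
\end{align*}
Moreover, $\Omega_L$ depends only on the differences of the $x_j$, satisfies \eqref{exch}, and $\Omega_L(0,\dots,0)\neq0$.
\end{thm}

\begin{proof}
For $L=1$ we have $T=t$, and we take $\Omega_1=v_0+v_1$. Let $L\geq3$. By \eqref{heis},
\[
\Psi(x)=\vt_3(\bar x|2\tau)\Psi^{0}(x)+\vt_2(\bar x|2\tau)\Psi^{1}(x)
\]
with unique entire functions $\Psi^0,\Psi^1$ invariant under $x\to x+c$. Both satisfy \eqref{exch} and take values in $\cK_L(x)$. The shift of $\bar x$ by $1$ changes the sign of $\vt_2$ only. The shift by $\tau$ interchanges $\vt_2$ and $\vt_3$ and multiplies them by $\e(-\tau/4-\bar x/2)$. So \eqref{per} gives, for $k=0,1$,
\[
\Psi^k(x+\varepsilon_j)=(-1)^kg_j\Psi^k(x),\qquad
\Psi^k(x+\tau\varepsilon_j)=\e\big(\tfrac12(\bar x-Lx_j-m\tau)\big)h_j\Psi^{1-k}(x).
\]
Shifting all the variables in turn, we find $g^{\otimes L}\Psi^k=(-1)^k\Psi^k$ and $h^{\otimes L}\Psi^k=\Psi^{1-k}$. Put $\Omega_L=\Psi^0+(-1)^m\Psi^1$. It has the required eigenvalue of $h^{\otimes L}$ and the required behaviour under $x_j\to x_j+1$, and
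\begin{equation}\label{flip}
\Omega_L(x+\tau\varepsilon_j)=(-1)^m\e\big(\tfrac12(\bar x-Lx_j-m\tau)\big)\sigma^x_j\,\Omega_L(x).
\end{equation}
Applying this twice gives the second quasi-periodicity. If $\Omega_L(x)=0$, then $\Psi^0(x)=\Psi^1(x)=0$, since these vectors have opposite parity, and so $\Psi(x)=0$. Corollary \ref{cor:nonzero} now shows that there is no common factor and that $\Omega_L(0)\neq0$.

It remains to bound the dimension. Let $\chi=v_0\otimes v_1-v_1\otimes v_0$. The matrix \eqref{Baxter} satisfies the standard relations (cf.\ \cite[\S2.4]{ZJ})
\begin{equation}\label{qdet}
\Rc(-\eta)=[\eta](1-P),\qquad R_{02}(v+\eta)R_{01}(v)\,(w\otimes\chi)=[v][v+2\eta]\,w\otimes\chi\quad(w\in V).
\end{equation}
Take a generic point of the hyperplane $x_{i+1}=x_i+\eta$. There $t(x_{i+1}|x)\neq0$, so $\cK_L(x)$ lies in the image of $T(x_{i+1}|x)$. By \eqref{scatter} and \eqref{qdet}, its elements are antisymmetric in the factors $i,i+1$. Since $[v][v+2\eta]=[\eta-v][-v]$, the second relation in \eqref{qdet} gives, for $i=1$,
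\begin{equation}\label{Kred}
\cK_L(x)=\chi\otimes\cK_{L-2}(x_3,\dots,x_L).
\end{equation}
By semicontinuity and induction, the generic dimension is at most two.
\end{proof}

Zinn-Justin \cite[\S\S2.4, 3]{ZJ} drew two recursions from his conjecture. We repeat his argument briefly, because we need them for every $\tau$. By \eqref{Kred},
\[
\Omega_L(x_1,x_1+\eta,x_3,\dots,x_L)=f\cdot\chi\otimes\Omega_{L-2}(x_3,\dots,x_L).
\]
The scalar $f$ is entire and not identically zero, since neither vector has a common factor. It is symmetric in $x_3,\dots,x_L$ by \eqref{exch}. It vanishes at $x_3=x_1+2\eta$, where the left side is antisymmetric in three factors. By quasi-periodicity and translation invariance, $f$ is a constant multiple of $\prod_{j\geq3}[x_1-x_j-\eta]$. As in \cite{BH}, we normalise the $\Omega_L$ so that this constant is $1$.

With this normalisation $\Omega_L$ is holomorphic in $\tau$. Indeed, in the basis $f_a$ the solutions form the kernel of a holomorphic family of linear forms, and this kernel has constant dimension one.

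Let $\langle\ ,\ \rangle$ be the bilinear form for which the standard basis is orthonormal, and put $Z_L(x)=\langle\Omega_L(-x),\Omega_L(x)\rangle$. This function is symmetric, by \eqref{exch}, unitarity and the symmetry of the matrix $\Rc$. By \eqref{flip} it has the quasi-periodicity of $\prod_{i<j}[x_i-x_j]$. The reduction just obtained, with \eqref{exch} and the first relation in \eqref{qdet}, gives
\begin{equation}\label{Zrec}
Z_L(y-\tfrac13,y+\tfrac13,x_3,\dots,x_L)=\prod_{j\geq3}[y-x_j]^2\ Z_{L-2}(x_3,\dots,x_L),\qquad Z_1=2 .
\end{equation}

\begin{prop}\label{prop:W}
Let $W(\tau)=Z_L(0,\dots,0)/[\eta]^{2m^2}$ and $q=\e(\tau)$. Then $|W|$ is invariant under $\Gamma_0(3)$. As ${\rm Im}\,\tau\to\infty$, $W(\tau)$ has a finite non-zero limit, and
\[
|W(-1/\tau)|\sim2\,|q|^{-m(m+1)/18}.
\]
\end{prop}

The proof is in the Appendix.

\subsection{The ground state of the XYZ chain}

Let $L\geq3$ and $\zeta=\vt_1(\eta|2\tau)^2/\vt_4(\eta|2\tau)^2$. The logarithmic derivative of the homogeneous transfer matrix gives the periodic Hamiltonian
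\[
\mathcal H(\zeta)=-\frac12\sum_{j=1}^L\Big((1+\zeta)\sigma^x_j\sigma^x_{j+1}+(1-\zeta)\sigma^y_j\sigma^y_{j+1}+\frac{\zeta^2-1}{2}\sigma^z_j\sigma^z_{j+1}\Big),
\]
and the eigenvalue $t$ gives the energy $-L(3+\zeta^2)/4$ \cite[\S3]{RS}. This is the ground state energy \cite{HL}. It has multiplicity two at $\zeta=1$, and hence for all but finitely many $\zeta$.

So the sector with an even number of up spins contains an eigenvector $\varphi(\zeta)$ whose components are coprime real polynomials, and it is unique up to a constant. Let $d_L$ be its degree. The terms of order $\zeta^{d_L+2}$ in the eigenvalue equation show that only the component $\varphi_{\downarrow\cdots\downarrow}$ has degree $d_L$. Following \cite{RS}, we take this component monic.

\begin{thm}\label{thm:degree}
We have $d_L=m(m+1)/2$. Moreover, for a constant $C_L$ of modulus one,
\[
\Omega_L(0,\dots,0)=C_L\,[\eta]^{m^2}(1-\zeta^2)^{-m(m+1)/6}\big(1+(-1)^mh^{\otimes L}\big)\varphi(\zeta).
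\]
\end{thm}

\begin{proof}
We first recall the modular properties of $\zeta$. The three couplings of $\mathcal H$ are proportional to $\vt_k(\eta|\tau)/\vt_k(0|\tau)$, $k=4,3,2$. The group $\Gamma_0(3)$ fixes $\pm\eta$ modulo $2\Lambda$. It therefore permutes the couplings, up to a common factor, through its quotient $S_3$ by $\Gamma=\Gamma_0(3)\cap\Gamma(2)$. So $\zeta$ is a modular function for $\Gamma$, and $S_3$ acts on it through $\zeta\mapsto-\zeta$ and $\zeta\mapsto(\zeta+3)/(\zeta-1)$. As ${\rm Im}\,\tau\to\infty$,
\begin{equation}\label{zetacusp}
\zeta(\tau)\sim3q^{1/2},\qquad 1-\zeta(-1/\tau)\sim4q^{1/6}.
\end{equation}
The group $\Gamma$ has three cusps of width $2$ and three of width $6$, at which $\zeta$ takes the values $0,\pm3$ and $\pm1,\infty$ respectively. Since $\zeta$ has no zero in the upper half plane, its only zero is a simple one at $i\infty$. Hence $\zeta$ identifies the quotient of the upper half plane by $\Gamma$ with $\C\setminus\{0,\pm1,\pm3\}$.

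For generic $\tau$ we have
\[
\Omega_L(0,\dots,0)=F(\tau)\,[\eta]^{m^2}\big(1+(-1)^mh^{\otimes L}\big)\varphi(\zeta)
\]
with a scalar $F$. The vector on the left never vanishes, by Theorem \ref{thm:ZJ}. The vector multiplying $F$ never vanishes, by coprimality and parity. So $F$ is holomorphic and has no zeros. Taking the square gives $W=2F^2S(\zeta)$, where $S=\langle\varphi,\varphi\rangle$ is monic of degree $2d_L$ and positive on the real line.

By Proposition \ref{prop:W},
\[
U=\log|F|^2+\frac{m(m+1)}3\log|1-\zeta^2|
\]
is a harmonic function of $\zeta\in\C\setminus\{0,\pm1,\pm3\}$. The same proposition, with \eqref{zetacusp} and the action of $S_3$, describes $|W|$ at the cusps. It has finite non-zero limits at $0$ and $\pm3$. It is asymptotic to a positive constant times $|\zeta\mp1|^{-m(m+1)/3}$ at $\pm1$, and to $2|\zeta|^{m(m+1)/3}$ at $\infty$. Thus $U$ is bounded near the five punctures and extends harmonically to $\C$, and
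\[
U=\big(m(m+1)-2d_L\big)\log|\zeta|+o(1)\qquad(\zeta\to\infty).
\]
The mean value property forces $2d_L=m(m+1)$. The maximum principle then gives $U=0$, which is the second claim.
\end{proof}

\noindent
{\it Remark 3.} Theorem \ref{thm:degree} converts the formulae for $\Omega_L(0,\dots,0)$ in \cite{ZJ,BH} into formulae for the polynomial vector of \cite{RS,MB}. The absence of zeros of $F$, on which it rests, comes from the product formula \eqref{product}.

\appendix
\section{Proof of Proposition \ref{prop:W}}

\subsection{Modular transformations}

Let $\xi\in\frac13\Lambda\setminus\Lambda$. Consider sequences of symmetric entire functions $Z_L^\xi$, $L=1,3,\dots$, with the quasi-periodicity of $\prod_{i<j}[x_i-x_j]$ and with
\begin{equation}\label{Zxi}
Z^\xi_L(y-\xi,y+\xi,x_3,\dots,x_L)=\prod_{j\geq3}[y-x_j]^2\ Z^\xi_{L-2}(x_3,\dots,x_L),\qquad Z^\xi_1=2 .
\end{equation}
There is at most one such sequence, because \eqref{Zxi} prescribes a theta function of order $2m$ in $x_1$ at $4m$ points. By \eqref{Zrec}, $Z_L^{1/3}=Z_L$.

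Let $\gamma\in SL_2(\Z)$ have lower row $(c,d)$, and put $\xi=(c\tau+d)/3$. Then
\[
\vt_1\Big(\frac{u}{3\xi}\Big|\gamma\tau\Big)=K\,\e\Big(\frac{cu^2}{6\xi}\Big)[u]
\]
with $K$ independent of $u$. It follows that
\[
Z_L^\xi(x)=K^{-2m^2}\,\e\Big(\frac{m(m+2)c\xi}{3}-\frac{c}{6\xi}\sum_{i<j}(x_i-x_j)^2\Big)\,Z_L\Big(\frac{x}{3\xi}\Big|\gamma\tau\Big).
\]
Indeed, the right side has the required quasi-periodicity. It satisfies \eqref{Zxi} because, at that specialisation, the pairs containing $1$ or $2$ contribute $2L\xi^2+2\sum_{j\geq3}(y-x_j)^2$ to the sum. Since $[\eta]=[1/3]$, we obtain
\begin{equation}\label{Wgamma}
W(\gamma\tau)=\e\big(-\tfrac23m(m+1)c\xi\big)\,Z^\xi_L(0,\dots,0)\big/[\xi]^{2m^2}.
\end{equation}

The group $\Gamma_0(3)$ is generated by $-1$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$. The first two leave $W$ unchanged. For the third, $\xi=\tau+\frac13$, and quasi-periodicity gives
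\[
Z^\xi_L=\e\big(m(m+2)(\tau+\tfrac23)\big)Z_L,\qquad [\xi]^2=\e(-\tau-\tfrac23)[\tfrac13]^2 .
\]
So \eqref{Wgamma} becomes $W(\gamma\tau)=\e(\frac23m(m+1))W(\tau)$. This proves the invariance of $|W|$.

\subsection{The two cusps}

Let $\xi$ be $1/3$ or $\tau/3$, and let ${\rm Im}\,\tau\to\infty$. Put $X_j=\e(x_j)$, $r=\e(\tau/3)$ and $\mathbb D=\{x\in\C:|x|<1/10\}$. For $m\geq1$, an entire function of $x_1$ with the quasi-periodicity of $\prod_{j\geq2}[x_1-x_j]$ has the form
\begin{equation}\label{coeff}
f=\sum_{k\in\Z}c_kX_1^k,\qquad c_{k+2m}=q^{k+m}M^{-1}c_k,\qquad M=X_2\cdots X_L .
\end{equation}

\begin{lem}\label{lem:interp}
Let $(x_2,\dots,x_L)$ range over a compact set of points of $\mathbb D^{2m}$ with distinct coordinates. There is a constant $K'$ such that, for large ${\rm Im}\,\tau$ and all $f$ as in \eqref{coeff},
\[
\sup_{1/2\leq|X_1|\leq2}|f|\leq K'\max_{j\geq2,\,\pm}|f(x_j\pm\xi)| .
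\]
\end{lem}

\begin{proof}
Otherwise there is a sequence along which $q\to0$, the $x_j$ converge, and the ratio of the maximum on the right to the supremum on the left tends to $0$.

For $\xi=1/3$, normalise the maximum of $|f|$ on $|X_1|=1$ to be $1$. Then $|c_k|\leq1$, and \eqref{coeff} gives $c_k=O(|q|^{|k|-m})$ uniformly for $|k|>m$. So a subsequence converges locally uniformly on $\C^*$ to a non-zero Laurent polynomial with exponents in $[-m,m]$. It has the $4m$ distinct zeros $\e(\pm\frac13)X_j$, which is impossible.

For $\xi=\tau/3$, normalise the maximum of $|f|$ on $|r|\leq|X_1|\leq|r|^{-1}$ to be $1$. After inverting all the $X_j$ if necessary, we may assume that it is attained on the outer circle. Write $f=\sum b_kY^k$ with $Y=rX_1$. The two boundary circles give $|b_k|\leq\min(1,|r|^{-2k})$, and \eqref{coeff} gives $b_{k+2m}=r^{3k+m}M^{-1}b_k$. So the terms with $k<0$ and those with $k\geq2m$ tend to zero geometrically. A subsequence converges locally uniformly on $\C^*$ to a non-zero polynomial in $Y$ of degree less than $2m$. It has the $2m$ distinct zeros $X_j$, which is again impossible.
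\end{proof}

Write $[u]^2=q^{1/4}\prod_{k\geq1}(1-q^k)^2\cdot E(\e(u))$, where
\[
E(X)=(1-X)(1-X^{-1})\prod_{k\geq1}(1-q^kX)^2(1-q^kX^{-1})^2 .
\]
Let $\hat Z_L^\xi$ be $Z^\xi_L$ divided by the $m^2$-th power of $q^{1/4}\prod_k(1-q^k)^2$. It satisfies \eqref{Zxi} with $[y-x_j]^2$ replaced by $E(\e(y)/X_j)$.

Let $\mathsf s_L$ be the Schur polynomial of the partition $(m,m-1,m-1,\dots,1,1,0,0)$ in $L$ variables, which is familiar from the six-vertex case \cite{RSZ}. With $\omega=\e(1/3)$ it satisfies
\begin{equation}\label{schur}
\mathsf s_L(\omega^{-1}Y,\omega Y,X_3,\dots,X_L)=\prod_{j\geq3}(X_j-Y)\ \mathsf s_{L-2}(X_3,\dots,X_L).
\end{equation}
Indeed, no exponent in its alternant is congruent to $2$ modulo $3$, so the left side vanishes at $Y=X_j$. Its degree in $Y$ is at most $2m-1$, and the leading coefficients agree.

We claim that, locally uniformly on $\mathbb D^L$,
\begin{equation}\label{limits}
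\hat Z^{1/3}_L\to2\,\mathsf s_L(X)\,\mathsf s_L(X^{-1}),\qquad(-1)^mr^{m(m-1)/2}\hat Z_L^{\tau/3}\to2 .
\end{equation}
We use induction on $m$, the case $m=0$ being trivial. By the maximum principle on polydiscs with distinct radii, it suffices to consider points where $x_2,\dots,x_L$ are distinct.

Let $\xi=1/3$. By induction and \eqref{schur}, the first limit holds at the $4m$ points $x_1=x_j\pm\frac13$. By Lemma \ref{lem:interp}, $\hat Z^{1/3}_L$ stays bounded. By \eqref{coeff}, each of its limit points is a Laurent polynomial in $X_1$ with exponents in $[-m,m]$. So is the proposed limit, and the two agree at $4m$ points. Hence they are equal.

Let $\xi=\tau/3$. The recursion gives the values at $X_1=r^{\mp2}X_j$, and quasi-periodicity moves them to $X_1=r^{\pm1}X_j$. Using $E(rY)=E(1/(rY))\sim-1/(rY)$, we find
\[
\hat Z_L^{\tau/3}\big|_{X_1=r^{\pm1}X_j}=-r^{1-m}\,(1+o(1))\,\hat Z^{\tau/3}_{L-2},
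\]
where $x_1$ and $x_j$ are omitted on the right. So the second limit holds at these $4m$ points. The function $f_0=\sum_{l\in\Z}q^{ml^2}M^{-l}X_1^{2ml}$ has the form \eqref{coeff}. It tends to $1$ at these points and on $\frac12\leq|X_1|\leq2$. Lemma \ref{lem:interp}, applied to $(-1)^mr^{m(m-1)/2}\hat Z_L^{\tau/3}-2f_0$, completes the induction.

The first limit in \eqref{limits} gives $W(\tau)\to2\cdot3^{-m^2}\mathsf s_L(1,\dots,1)^2\neq0$. The second, with \eqref{Wgamma} for $(c,d)=(1,0)$ and $E(r)\sim-1/r$, gives $|W(-1/\tau)|\sim2|q|^{k}$ with
\[
k=-\frac{2m(m+1)}9-\frac{m(m-1)}6+\frac{m^2}3=-\frac{m(m+1)}{18}.
\]
This proves Proposition \ref{prop:W}.\hfill$\square$

\end{document}
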